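# A sharp threshold for dynamically induced localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that π pulses applied at a finite rate can localize an interacting spin system for infinite time, with bounds independent of its size. The result needs no disorder and no assumption on level statistics, and it holds in every dimension $d$. The pulses address individual spins and form a superposition of periodic trains. One sequence works for all Hamiltonians whose couplings obey a given upper bound. We also determine the critical pulse rate. For interactions $J/r^\alpha$ it is finite exactly when $\alpha>d$, and it diverges as $J/(\alpha-d)^2$. For interactions $J/(r^d\log^\beta r)$ it is finite exactly when $\beta>2$, although the energy is already extensive for $\beta>1$.

---

Echo sequences remove unwanted couplings by reversing their signs faster than they can act [1]. In a many-body system the cancellation is incomplete, and the remainder generically causes heating. Fast periodic driving provably delays this heating for an exponentially long time [2]. It is much harder to decide whether a finite pulse rate can prevent it forever.

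Choi, Abanin and Lukin argued that it can [3]. Using resonance estimates and numerics on up to 16 spins, they concluded that periodic pulses drive a weakly disordered Heisenberg chain into a many-body localized (MBL) phase; see also Ref. [4]. They left open whether long-range interactions can be suppressed for asymptotically long times. Rigorous MBL results now exist for static, strongly disordered chains, given a level-spacing hypothesis [5–7] or heavy-tailed weak bonds [7]. Disorder-induced MBL is expected to be unstable for $d>1$ [8] and for generic interactions with $\alpha<2d$ [9]. In quantum control, concatenated sequences [10] have been extended to many-body systems, but with finite lifetimes [11]. Long-time coherence plateaus are known for pure dephasing noise [12], as are limits set by a minimum pulse spacing [13].

Here we prove infinite-time localization at a finite pulse rate, in any dimension and for every $\alpha>d$, with or without disorder. This answers the long-range question of Ref. [3] for site-resolved pulses. We also prove a matching lower bound on the pulse rate. Our drive uses more control than that of Ref. [3], and we do not settle the fate of their single-frequency protocol.

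The mechanism is as follows. An echo cancels the terms that anticommute with the pulse and doubles the others. A suitable pulse cancels half of the weight around every site at once, so the total strength is marginal. However, a term of amplitude $a$ can double only $\log_2(1/a)$ times while remaining small. The entropy-like sum $\sum a\log_2(1/a)$ therefore acts as a budget that successive echoes use up. The proof makes this picture precise with a slightly higher power of the logarithm.

We first define the sequence, then state and prove the localization theorem. Next we find the critical rate, and examine entanglement growth and pulse errors. We end with extensions and limitations.

***Model.***—Consider spins 1/2 on a finite set $\Lambda\subset\mathbb Z^d$, with Pauli operators $\sigma_x^\mu\in\{X_x,Y_x,Z_x\}$ and distances in the maximum norm. Our main example is the class of Hamiltonians

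$$
H=\sum_{x,\mu}h_x^\mu\sigma_x^\mu+\sum_{\{x,y\},\mu,\nu}J_{xy}^{\mu\nu}\sigma_x^\mu\sigma_y^\nu,\qquad |h_x^\mu|\le J,\quad |J_{xy}^{\mu\nu}|\le J\,j(|x-y|). \tag{1}
$$

For nearest-neighbor $j$, it contains every disorder realization of the chain simulated in Ref. [3].

More generally, let $p$ denote a nonidentity Pauli string, acting on $|p|<\infty$ sites. We write $x\in p$ if it acts on $x$. An *envelope* is a function $a(p)\ge0$. We write $O\prec a$ if $O=\sum_pO_p\,p$ with $|O_p|\le a(p)$. We assume only that $\tau H\prec a_0$, where $\tau$ is the pulse spacing.

A *layer* is a product over sites of operators from $\{1,X,Y,Z\}$. Global phases are ignored throughout. Given layers $g_0,g_1,\dots$, we apply $g_n$ at every positive multiple of $2^n\tau$. Simultaneous layers merge, so the pulse at odd multiples of $2^n\tau$ is $Q_n=g_0\cdots g_n$. Each spin thus receives at most one π rotation per time $\tau$. As in Ref. [3], pulses are instantaneous.

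This timing is that of concatenated, polyfractal and Walsh sequences [10,11,14]. The new ingredient is the choice of the layers. We also allow systematic errors: every occurrence of $Q_n$ may be replaced by $Q_ne^{-iK_n}$, with an unknown Hermitian $K_n\prec f_n$.

Let $U(t)$ be the propagator and $P(t)$ the product of the ideal pulses up to time $t$. The propagator in the toggling frame is $P^\dagger U$, and the loss of memory is measured in operator norm by

$$
\Delta(t)=\max_{x,\mu}\big\|U^\dagger P\,\sigma_x^\mu\,P^\dagger U-\sigma_x^\mu\big\| .
$$

To measure envelopes, fix $L\ge6$, $1<\gamma\le2$, and a nondecreasing function $F$ with $F(0)=1$ and $F(r+r')\le F(r)F(r')$. With $\log^+=\max(\log,0)$, define

$$
\varphi_M(a)=a\Big[1+\frac{\log_2^+(1/a)}{M}\Big]^\gamma,\qquad w_\kappa(p)=e^{\kappa|p|}F(\operatorname{diam}p),
$$

$$
\|a\|_{M,\kappa}=\sup_x\sum_{p\ni x}\varphi_M(a(p))\,w_\kappa(p),
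$$

where $\varphi_M(0)=0$. The small parameters are

$$
\varepsilon=\|a_0\|_{L,1}+2\sum_{n\ge0}\Big(1+\frac nL\Big)^\gamma\|f_n\|_{L,1},\qquad \eta=\frac{2L\varepsilon}{\gamma-1}. \tag{2}
$$

**Theorem 1.** *Suppose $\eta\le1/32$. Then there is one sequence of layers such that the following holds for every finite $\Lambda$, every $H$ with $\tau H\prec a_0$, and all errors $K_n\prec f_n$. Write $U(t)=V(t)P(t)$. For all $t\ge0$, $x$ and $\mu$,*

$$
V\sigma_x^\mu V^\dagger=\sigma_x^\mu+\sum_pc_p\,p,\qquad \sum_p|c_p|\,F\big(\max_{y\in p}|x-y|\big)\le3\eta, \tag{3}
$$

*and likewise for $V^\dagger\sigma_x^\mu V$. The operator in (3) is a limit of periodic functions of $t$, uniformly in $t$ and $\Lambda$. With ideal pulses and Hamiltonian $\lambda H$, $0<\lambda\le1$, the bound improves to $3\lambda\eta$.*

Since $P$ only changes the signs of Pauli strings, the theorem has four direct consequences.

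- **Memory.** Every spin obeys $\Delta(t)\le3\eta$ at all times, whatever the initial state.
- **No heating.** A string $p$ changes by at most $3\eta|p|$ in the toggling frame. For (1), once the known layer $P(t)$ is undone, the energy is within $6\eta\sum_p|H_p|$ of its initial value.
- **Zero velocity.** If $O$ is supported at distance $r\ge1$ from $x$, then $\|[U^\dagger\sigma_x^\mu U,O]\|\le6\eta\|O\|/F(r)$ for all $t$. This is a zero-velocity Lieb–Robinson bound [15].
- **Integrals of motion.** The operators $\ell_x(t)=VZ_xV^\dagger$ form a complete, commuting, quasi-local set. They obey $U^\dagger\ell_x(t)U=\pm Z_x$ with a known sign. Their explicit time dependence is analogous to that of l-bits under quasiperiodic driving [16].

***Proof of localization.***—We use two standard tools. The first is a local maximum-cut argument [17], adapted to Pauli strings.

**Lemma 1.** *Let $z(p)\ge0$, with $\sum_{p\ni x}z(p)<\infty$ for every $x$. There is a layer $g$ such that, for every $x$,*

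$$
\sum_{p\ni x,\ [p,g]=0}z(p)\le\frac12\sum_{p\ni x}z(p).
$$

*Proof.* On a finite set of sites, choose $g$ to minimize the total weight of the strings that commute with it. Now replace its factor at $x$ by a uniformly random element of $\{1,X,Y,Z\}$. Each string containing $x$ then commutes with probability $1/2$, and the other strings are unaffected. Minimality gives the claim.

On $\mathbb Z^d$, do this for the strings inside each of a growing sequence of cubes. Pass to a subsequence along which the layer converges at every site, and apply Fatou's lemma. ∎

The second tool is the tree bound of cluster expansions [18]. Call a tuple $(p_0,\dots,p_m)$ *connected* if the overlap graph of its supports is connected. Let $\sum^{c}$ denote a sum restricted to such tuples.

**Lemma 2.** *If $z\ge0$ and $\sum_{p\ni y}z(p)e^{\delta|p|}\le\delta$ for all $y$, then*

$$
\sum_{m\ge1}\frac1{m!}\sum^{c}_{p_1,\dots,p_m}\prod_{i=1}^mz(p_i)\le e^{\delta|p_0|}-1 .
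$$

*Proof.* Every connected tuple has a spanning tree rooted at $0$. Let $\mathcal T_k(p_0)$ be the corresponding sum over $m\ge0$, over labeled trees of depth at most $k$, and over strings that overlap along each edge. Then $\mathcal T_0=1$. Decomposing at the root gives $\mathcal T_{k+1}(p_0)=\exp\sum_pz(p)\mathcal T_k(p)$, where $p$ runs over strings overlapping $p_0$. By induction, $\mathcal T_k(p)\le e^{\delta|p|}$. Let $k\to\infty$ and remove the term $m=0$. ∎

Connected tuples arise from the Dyson series. Let a unitary $W$ be generated by a time-dependent Hamiltonian $E(s)$ with *integrated envelope* $b$, meaning $\int|E_p(s)|\,ds\le b(p)$. The coefficient of $p$ in $Wp_0W^\dagger-p_0$, or in $W^\dagger p_0W-p_0$, has modulus at most

$$
\sum_{m\ge1}\frac{2^m}{m!}\sum^{c}_{p_1,\dots,p_m:\ p_0p_1\cdots p_m\propto p}\ \prod_{i=1}^mb(p_i). \tag{4}
$$

Indeed, a nested commutator of strings is either zero or $2^m$ times their product, up to sign. It vanishes for disconnected tuples. The constraints in (4) are symmetric in $p_1,\dots,p_m$, so time ordering supplies the factor $1/m!$.

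For a connected tuple with product $p$, the sizes and diameters are subadditive. Hence $w_\kappa(p)\le\prod_{i=0}^mw_\kappa(p_i)$ for $\kappa\ge0$.

We also need some properties of $\varphi_M$ for $M\ge6$. It increases with $a$, and $a\le\varphi_{M+1}(a)\le\varphi_M(a)$. It is countably subadditive because $\varphi_M(a)/a$ is nonincreasing. It is submultiplicative because $\log^+(uv)\le\log^+u+\log^+v$. Furthermore,

$$
\varphi_M\Big(\frac{2^m}{m!}\Big)\le\frac{4^m}{m!},\qquad
\varphi_{M+1}(2a)=2\Big(\frac M{M+1}\Big)^\gamma\varphi_M(a)\quad\text{for }a\le\tfrac12 . \tag{5}
$$

The inequality follows from $\log_2m!\le\binom m2$ and $1+\binom m2/6\le[1+(\sqrt2-1)]^m$. The identity follows by substitution. It is the source of the contraction below.

*Step 1: an exact recursion.* Let $B_n$ be the propagator up to just before time $2^n\tau$, so that $B_{n+1}=B_nQ_ne^{-iK_n}B_n$. The ideal pulses inside $B_n$ multiply to $R_n=g_0\cdots g_{n-1}$, with $R_0=1$. Set $U_n=R_nB_n$ and $K_n'=R_nK_nR_n\prec f_n$. Then

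$$
Q_ne^{-iK_n}B_n=g_nA_n,\qquad U_{n+1}=g_nU_ng_n\,A_n,\qquad A_n=e^{-iK_n'}U_n .
$$

Rather than taking a logarithm of $U_n$, we scale $H$ and all $K_n$ by $s\in[0,1]$ and study $E_n(s)=i(\partial_sU_n)U_n^\dagger$. We have $U_n(0)=1$, $E_0=\tau H$, and

$$
E_{n+1}=g_nE_ng_n+W_1K_n'W_1^\dagger+W_2E_nW_2^\dagger,
$$

where $W_1=g_nU_n(s)g_n$ and $W_2=W_1e^{-isK_n'}$.

Suppose $E_n(s)\prec a_n$ for all $s$. Then $W_1$ and $W_2$ have integrated envelope $a_n+f_n$. By (4), $E_{n+1}(s)\prec a_{n+1}$, where

$$
a_{n+1}(p)=2a_n(p)\,\mathbf 1_{[p,g_n]=0}+f_n(p)+\mathcal C_n(p), \tag{6}
$$

$$
\mathcal C_n(p)=\sum_{m\ge1}\frac{2^m}{m!}\sum^{c}_{p_0,\dots,p_m:\ p_0\cdots p_m\propto p}\ \prod_{i=0}^m(a_n+f_n)(p_i).
$$

We take (6) as the definition of $a_{n+1}$ on all of $\mathbb Z^d$. It refers to neither $H$ nor $\Lambda$.

*Step 2: contraction.* Put

$$
\chi_n=(1+n/L)^{-\gamma},\qquad \varepsilon_n=\varepsilon\chi_n,\qquad \kappa_n=1-16\sum_{k<n}\varepsilon_k .
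$$

Comparison with an integral gives $\sum_n\chi_n\le1+L/(\gamma-1)$. Therefore $\varepsilon+\sum_n\varepsilon_n\le\eta$ and $\kappa_n\ge1/2$. Abbreviate $\|\cdot\|_n=\|\cdot\|_{L+n,\kappa_n}$, which is at most $\|\cdot\|_0$. We choose the layers inductively so that

$$
\frac{\|a_n\|_n}{\chi_n}\le\|a_0\|_0+2\sum_{k<n}\frac{\|f_k\|_0}{\chi_k}. \tag{7}
$$

This holds for $n=0$. Assume it for $n$. By (2),

$$
\|a_n\|_n+2\|f_n\|_n\le\varepsilon_n , \tag{8}
$$

and in particular $a_n(p)<1/2$. Write $M=L+n$, $\delta=8\varepsilon_n$ and $w=w_{\kappa_{n+1}}$. Let $\rho=\chi_{n+1}/\chi_n=[M/(M+1)]^\gamma$, which exceeds $1/2$. Define

$$
z(p)=\big[\varphi_M(a_n(p))+2\varphi_M(f_n(p))\big]\,w(p).
$$

Since $\kappa_n=\kappa_{n+1}+2\delta$, every site $y$ obeys

$$
\sum_{p\ni y}z(p)e^{2\delta|p|}\le\|a_n\|_n+2\|f_n\|_n\le\delta/8 . \tag{9}
$$

Choose $g_n$ by applying Lemma 1 to the weights $\varphi_M(a_n)w$. We now bound $\sum_{p\ni x}\varphi_{M+1}(a_{n+1}(p))\,w(p)$ term by term, using subadditivity.

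By Lemma 1 and the identity in (5), the first two terms of (6) contribute at most

$$
\sum_{p\ni x}\big[\rho\,\varphi_M(a_n(p))+\varphi_M(f_n(p))\big]w(p)\le\rho\sum_{p\ni x}z(p).
$$

In $\mathcal C_n$, submultiplicativity and (5) bound the contribution of each tuple by $(4^m/m!)\prod_{i=0}^mz(p_i)$. If its product contains $x$, then some $p_i$ contains $x$. Relabeling that string as $p_0$ costs a factor $m+1\le2^m$. By (9), Lemma 2 applies to $8z$. So $\mathcal C_n$ contributes at most $\sum_{p\ni x}z(p)(e^{\delta|p|}-1)$.

For $v\ge1$ and $\rho\ge1/2$ we have $\rho+v-1\le\rho(2v-1)\le\rho v^2$. Taking $v=e^{\delta|p|}$ and using (9) gives

$$
\|a_{n+1}\|_{n+1}\le\rho\,\big(\|a_n\|_n+2\|f_n\|_n\big).
$$

This proves (7) for $n+1$.

*Step 3: arbitrary times.* Write $t/\tau=u+\sum_kt_k2^k$, with $0\le u<1$ and binary digits $t_k$. Splitting the evolution into dyadic blocks gives

$$
U(t)=e^{-iu\tau H}(g_0A_0)^{t_0}(g_1A_1)^{t_1}\cdots .
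$$

Move the layers to the right, where they multiply to $P(t)$. With $P_k=\prod_{i\le k}g_i^{t_i}$, this leaves

$$
V(t)=e^{-iu\tau H}(P_0A_0P_0)^{t_0}(P_1A_1P_1)^{t_1}\cdots . \tag{10}
$$

Each level occurs at most once. Thus $V(t)$ has integrated envelope $b=a_0+\sum_k(a_k+f_k)$, which does not depend on $t$. By (8), $\sum_{p\ni y}b(p)w_{1/2}(p)\le\eta$.

Apply (4) with $p_0=\sigma_x^\mu$. A connected tuple reaches no farther from $x$ than $\sum_i\operatorname{diam}p_i$. Lemma 2, with $z(p)=2b(p)F(\operatorname{diam}p)$ and $\delta=2\eta$, therefore bounds the sum in (3) by $e^{2\eta}-1\le3\eta$.

Dropping the factors with $k\ge n$ from (10) leaves a function of period $2^n\tau$. By the same estimate, this changes $V\sigma_x^\mu V^\dagger$ by at most $3\sum_{k\ge n}\varepsilon_k$, which tends to zero.

Finally, take ideal pulses and Hamiltonian $\lambda H$. All terms of the recursion then have degree at least one in $a_n$, so $E_n\prec\lambda a_n$ by induction. This replaces $\eta$ by $\lambda\eta$ in Step 3. ∎

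For the class (1) with ideal pulses, submultiplicativity gives

$$
\varepsilon\le\varphi_L(J\tau)\Big[3e+9e^2\sum_{y\ne0}F(|y|)\,\varphi_L\big(j(|y|)\big)\Big]. \tag{11}
$$

Theorem 1 therefore applies at small $J\tau$ whenever this sum converges. For finite-range couplings we may take $F=e^{r}$, which gives exponential localization. For $j=r^{-\alpha}$ we may take $F=(1+r)^{s}$ with any $0\le s<\alpha-d$.

***Critical pulse rate.***—We now compare with all protocols of rate $1/\tau$. Such a protocol applies arbitrary ideal products of single-spin rotations, at times at least $\tau$ apart. It may depend on $\Lambda$, $J$ and $j$, but not on the particular $H$.

We say that it *localizes* the class (1) if $\Delta(t)\le\lambda$ for all $t$, for every Hamiltonian $\lambda H$ with $H$ in the class and $0<\lambda\le1$. Let $\Omega_c$ be the infimum of the rates at which this is possible for every $\Lambda$. Below, $c$ and $C$ are positive constants that depend at most on $d$.

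**Theorem 2.**

*(a) For $j=r^{-\alpha}$, $\Omega_c$ is finite if and only if $\alpha>d$. For $d<\alpha\le d+1$,*

$$
\frac{cJ}{(\alpha-d)^2}\le\Omega_c\le\frac{CJ}{(\alpha-d)^2}.
$$

*(b) For $j=r^{-d}(\log_22r)^{-\beta}$ with $\beta\ge0$, $\Omega_c$ is finite if and only if $\beta>2$.*

*(c) For $N$ spins with all-to-all couplings $j=1/N$ and large $N$, $cJ\ln N\le\Omega_c\le CJ\ln N$.*

*The upper bounds are attained with π pulses. Below the stated lower bounds, every π-pulse protocol fails completely: for some $\Lambda$, some $H$ in the class and some $t$, one has $\Delta(t)=2$.*

*Proof of the upper bounds.* We use (11) with $F=1$.

For (a), take $\gamma=2$ and $L=6/(\alpha-d)$. The sum in (11) is at most $C\sum_rr^{-1-6/L}(1+\alpha\log_2r/L)^2\le CL$. Hence $\eta\le CL^2\varphi_L(J\tau)$. Since $\varphi_L(c/L^2)\le4\varphi_6(c)/L^2$, the choice $J\tau=c/L^2$ works for small $c$. Larger $\alpha$ only shrinks the class.

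For (b), take $L=6$ and $1<\gamma<\min(2,\beta-1)$. The sum is at most $C\sum_rr^{-1}(\log_22r)^{\gamma-\beta}$ times a constant depending on $\beta$, and so converges.

For (c), take $\gamma=2$ and $L=6\log_2N$. The sum is at most $(7/6)^2$, so $\eta\le CL\varphi_L(J\tau)$. Since $\varphi_L(c/L)\le4\varphi_6(c)/L$, the choice $J\tau=c/L$ works.

*Proof of the lower bounds.* We combine Welch's rank bound [19] with an interpolation inequality. The resulting logarithm is the one found by Olevskii and Bochkarev for Lebesgue functions of orthonormal systems, which Kashin related to such inequalities [20]. No orthogonality is assumed here.

Define unit vectors $\mathbf n_x(t)$ by $P^\dagger Z_xP=\mathbf n_x\cdot\boldsymbol\sigma_x$, and let

$$
G_{xy}(t)=\int_0^t\mathbf n_x(t')\cdot\mathbf n_y(t')\,dt' .
$$

Take a set $\Gamma$ of $q$ sites and a time interval of length $u$, with $\tau\le u\le q\tau/18$. The pulses cut this interval into at most $3u/\tau$ pieces, on each of which every $\mathbf n_x$ is constant. The Gram matrix $G_{xy}(t+u)-G_{xy}(t)$ on $\Gamma$ therefore has trace $qu$ and rank at most $9u/\tau\le q/2$. The sum of its squared entries is at least $(\text{trace})^2/\text{rank}$. Subtracting the diagonal part $qu^2$ leaves

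$$
\sum_{x\ne y\in\Gamma}\big[G_{xy}(t+u)-G_{xy}(t)\big]^2\ge\frac{q^2u\tau}{18}, \tag{12}
$$

where the sum is over ordered pairs.

Next, any function with $|G'|\le1$ obeys

$$
\int_0^T\!\!\int_0^T\frac{[G(t)-G(t')]^2}{(t-t')^2}\,dt\,dt'\le16\int_0^T|G(t)|\,dt . \tag{13}
$$

To see this, restrict to $|G(t')|\le|G(t)|$ at the cost of a factor 2. The integrand is then at most $\min\{1,4G(t)^2/(t-t')^2\}$, whose integral over $t'\in\mathbb R$ is $8|G(t)|$.

Sum (13) over pairs, and use (12) in the region $\tau\le|t-t'|\le q\tau/18$. For $T\ge q\tau/9$ this yields

$$
\frac1T\int_0^T\sum_{x\ne y\in\Gamma}|G_{xy}(t)|\,dt\ge\frac{q^2\tau}{288}\ln^+\frac q{18}. \tag{14}
$$

Put $\Theta_x(t)=J\sum_{y\ne x}j(|x-y|)\,|G_{xy}(t)|$. In case (c), Eq. (14) gives $\Theta_x(t)\ge(J\tau/288)\ln(N/18)$ for some $x$ and $t$.

On the lattice, let $\Lambda$ be a cube of side $2^{k_*}$. For each $k\le k_*$, partition it into cubes of side $2^k$. In case (b), and in case (a) with $\alpha\ge d$, we have $j(2r)\le j(r)/2$. Hence $j(|x-y|)\ge\frac12\sum_kj(2^k)$, summed over the $k$ for which $x$ and $y$ share a cube. Apply (14) to every cube with $T=|\Lambda|\tau/9$, and average over $x$ and $t$. For some $x$ and $t$,

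$$
\Theta_x(t)\ge\frac{J\tau}{576}\sum_{k\le k_*}j(2^k)\,2^{kd}\ln^+\frac{2^{kd}}{18}.
$$

As $k_*\to\infty$, this sum exceeds $c/(\alpha-d)^2$ for $d<\alpha\le d+1$. It diverges in case (b) for $\beta\le2$. The classes with $\alpha\le d$ contain the class with $\beta=0$. It remains to show that $\Theta\equiv\Theta_x(t)\ge\pi/2$ rules out localization.

Let $G^\nu_{xy}=\int_0^tn_x^\nu n_y^\nu\,dt'$. For some axis $\nu$, we have $J\sum_yj\,|G_{xy}^\nu|\ge\Theta/3$. Choose

$$
H=J\sum_{y\neq x}j(|x-y|)\operatorname{sgn}(G_{xy}^\nu)\,Z_xZ_y .
$$

Under $\lambda H$, $P^\dagger U=1-i\lambda\Phi+O(\lambda^2)$, where $\Phi=\int_0^tP^\dagger HP\,dt'$. Take the partial expectation of $\Phi$ with all spins $y\ne x$ polarized along $\nu$. The result is $\mathbf v\cdot\boldsymbol\sigma_x$ with $v^\nu\ge\Theta/3$. So $\|[\Phi,\sigma_x^\mu]\|\ge2\Theta/3>1$ for $\mu\ne\nu$, and $\Delta(t)>\lambda$ for small $\lambda$.

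For π pulses, $\mathbf n_x=\pm\hat z$. Then $v^z=\Theta$, and $P^\dagger U=e^{-i\lambda\Phi}$ exactly. With $\lambda=\pi/(2\Theta)$ and the other spins up, $X_x$ is exactly reversed. ∎

The local energy scale, which controls prethermalization [2], is of order $J/(\alpha-d)$ in case (a) and $J$ in case (c). Infinite-time localization thus requires a parametrically higher rate. For $1<\beta\le2$ the local energy scale is finite, yet no finite rate suffices.

The localized spins can still become highly entangled. Take $d=1$, $1<\alpha<3/2$, and $H=\sum_{x<y}\pm J|x-y|^{-\alpha}Z_xZ_y$ with independent uniform signs. Start with all $N$ spins along $+X$, and apply the ideal sequence of Theorem 1 for the class (1). Then $P^\dagger U=\exp(-i\sum_{x<y}\theta_{xy}Z_xZ_y)$, where $\theta_{xy}=\pm J|x-y|^{-\alpha}G_{xy}(t)$. The bound $\Delta\le3\lambda\eta$ and the last calculation give $\sum_y|\theta_{xy}|=\Theta_x\le3\eta/2$.

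Fix a cut, with sites $x$ on its left and $y$ on its right. The purity of the left part is

$$
\mathbb E_{z,z'}\prod_y\cos^2\Big[\sum_x\theta_{xy}(z_x-z_x')\Big],
$$

where $z_x,z_x'=\pm1$ are independent and uniform. Let $I=\{x:z_x\ne z_x'\}$. Averaging over the signs of the couplings turns the factor for $y$ into $\frac12(1+\prod_{x\in I}\cos4\theta_{xy})$.

We now use $0\le\cos4\theta\le e^{-8\theta^2}$ for these small angles, and $\frac12(1+e^{-v})\le e^{-v/4}$ for $0\le v\le2$. They bound the product by $\exp(-2\sum_{x\in I}\sum_y\theta_{xy}^2)$. Averaging over $I$ with the second inequality bounds the mean purity by $\exp(-\frac12\sum_{x,y}\theta_{xy}^2)$. The entanglement entropy is at least minus the logarithm of the purity. By Jensen's inequality, its mean is at least $\frac12\sum_{x,y}\theta_{xy}^2$.

Let $t/\tau$ be a positive integer and $N$ a multiple of $q=18t/\tau$. Each pair crosses $|x-y|$ cuts, and $|x-y|^{1-2\alpha}\ge q^{1-2\alpha}$ within a block of $q$ consecutive sites. Applying (12) to each block, we find that the entropy averaged over signs and cuts obeys

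$$
\overline S(t)\ge c\,(J\tau)^2\,(t/\tau)^{3-2\alpha}.
$$

Entanglement therefore grows without bound while every spin retains its memory.

Finally, consider flip-angle errors. Suppose every rotation angle on spin $x$ is multiplied by an unknown factor $1+\zeta_x$, with $|\zeta_x|\le\zeta$. We use composite pulses, following the recursive idea of Ref. [21], and treat each composite as instantaneous.

Let $W=Xe^{\xi}$ be an imperfect π pulse, with $\xi$ small and traceless; the other axes are equivalent. By reversing or rotating the control axes, one obtains $W^{-1}$ and any rotated copy of $W$ exactly. Four such pulses give

$$
W'=W^{-3}(XWX)=e^{-2\xi+O(\|\xi\|^2)} .
$$

Let $O_1,\dots,O_6$ be the rotations by $\pm\arccos(-3/8)$ about the three axes. They satisfy $\sum_iO_i\xi O_i^\dagger=\xi/2$. Hence the 25-pulse product $W\prod_iO_iW'O_i^\dagger$ equals $Xe^{O(\|\xi\|^2)}$.

For small $\zeta$, iteration reduces the error of $Q_n$ to $2\zeta(n+1)^{-4}$ with $O(\log^5(n+2))$ rotations per spin. These errors add at most $C\varphi_6(\zeta)$ to $\varepsilon$ in (2). Only a fraction $2^{-n-1}$ of the pulses are of type $Q_n$, so the mean number of rotations per spin and pulse stays bounded. Whenever the ideal sequence has $\eta<1/32$, layers chosen for these error envelopes therefore tolerate a finite range of angle errors for all time.

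***Generalization and discussions.***—Theorem 1 also covers multi-spin interactions. With $F=1$ it uses no geometry, so it applies to arbitrary networks. It includes dipolar spins in two dimensions and the whole range $d<\alpha<2d$, where disorder alone is expected to fail [9]. Theorem 2 excludes a similar guarantee for the class of $1/r^3$ couplings in three dimensions, though it does not exclude localization of particular Hamiltonians.

Some control beyond that of Ref. [3] is unavoidable for a result that covers the whole class (1) with $j>0$. If two spins receive identical pulses, a Heisenberg coupling between them commutes with the drive and swaps their states. A π-pulse sequence with $k$ pulses per period offers only $4^k$ single-spin programs. So no π-pulse sequence of fixed period can localize this class at all sizes.

For a given $N$, however, the drive can be made strictly periodic at the same size-independent rate. Take ideal pulses and number the spins from 1 to $N$. Replace the pulse at time $2^n\tau$ by $DR_n$, where $D=\exp(-i\pi\sum_{k=1}^N2^{-k}Z_k)$, and repeat. The Floquet operator is $DU_n$. Here $D$ has a simple spectrum, and $\|U_n-1\|\le N\varepsilon_n\to0$. For large $n$, all Floquet eigenstates are therefore arbitrarily close to product states, uniformly in $H$. The required period grows rapidly with $N$.

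The result has several limits. All three dressed spin components are conserved up to known signs, so the dephasing of conventional MBL is absent. Pulses of finite duration are not treated, and we claim no efficient algorithm for finding the layers. The constants are conservative: for the chain of Ref. [3], our hypothesis requires $J\tau$ of order $10^{-5}$. We also do not know whether the exponent $\gamma>1$ can be lowered to exactly 1.

In summary, a finite pulse rate can stop heating and information spreading forever, in any dimension and without disorder. For the long-range families above, the necessary rate is set by the coupling strengths weighted by their logarithms.
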